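# Disjoint Borel uniformizations and unions of Borel sets of bounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that a Borel set has uncountably many disjoint Borel uniformizations of bounded rank if and only if it has a Borel parametrization. In particular, a Borel set with ℵ₂ disjoint Borel uniformizations can be partitioned into continuum many. We also answer the question of Becker and Dougherty about the number of Borel sets of bounded rank needed to write every analytic set as a union. The corresponding numbers for the classes $\Pi^0_\alpha$ can form any non-increasing sequence of regular uncountable cardinals.

## 1. Introduction

All pointclasses are boldface. Let $X,Y$ be nonempty Polish spaces and let $B\subseteq X\times Y$ be Borel. A *Borel uniformization* of $B$ is a Borel function $u:X\to Y$ whose graph lies in $B$. Uniformizations are *disjoint* if their graphs are. A family of functions has *bounded rank* if all its members are $\Sigma^0_\alpha$-measurable for a single $\alpha<\omega_1$. A *Borel parametrization* of $B$ is a Borel bijection $X\times2^\omega\to B$ that preserves the first coordinate.

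### Disjoint uniformizations

Larman [6] showed that a closed subset of $[0,1]^2$ with uncountable sections has $\aleph_1$ disjoint Borel uniformizations. Mauldin [8] characterized the parametrizable sets as those containing a Borel set with nonempty compact perfect sections. He showed that a closed set with uncountable sections need not be parametrizable, and asked whether it must still have $2^{\aleph_0}$ disjoint Borel uniformizations [9]. Becker and Dougherty [1] constructed one such closed set that has no uncountable disjoint family of bounded rank.

We show that every non-parametrizable Borel set behaves like their example.

**Theorem A.** *A Borel set $B\subseteq X\times Y$ has uncountably many pairwise disjoint Borel uniformizations of bounded rank if and only if it has a Borel parametrization.*

**Corollary.**

1. *A Borel set with $\aleph_2$ disjoint Borel uniformizations has a Borel parametrization.*
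2. *If a closed subset of $[0,1]^2$ has uncountable sections and is not parametrizable, then the largest number of disjoint Borel uniformizations it has is exactly $\aleph_1$.*
3. *CH fails if and only if every Borel set with $2^{\aleph_0}$ disjoint Borel uniformizations is parametrizable.*

Part 1 holds because among $\aleph_2$ Borel functions, uncountably many have the same rank. Parts 2 and 3 then follow from the results of Larman and Mauldin.

### Unions of sets of bounded rank

Every analytic set is a union of $\aleph_1$ Borel sets. Becker and Dougherty end their paper by asking for the least cardinal $\lambda$ such that every analytic set is a union of $\lambda$ Borel sets of bounded rank.

Let $\lambda_\alpha$ be the least cardinal such that every analytic subset of $2^\omega$ is a union of $\lambda_\alpha$ many $\Pi^0_\alpha$ sets. By considering a universal analytic set, one sees that $\lambda=\min_\alpha\lambda_\alpha$. The known bounds are
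$$\operatorname{cov}(\mathcal M)\le\lambda\le\dots\le\lambda_3\le\lambda_2\le\lambda_1=\mathfrak d .$$
The lower bound is due to Stern [17]; see also [1] and Solecki [14].

The closest earlier consistency results concern $\mathfrak{dec}$, the least number of continuous partial functions that suffices to decompose every Baire class 1 function. It lies between $\operatorname{cov}(\mathcal M)$ and $\mathfrak d$ [2]. Steprāns [16] proved $\operatorname{cov}(\mathcal M)<\mathfrak{dec}$ consistent, and Shelah and Steprāns [12] proved $\mathfrak{dec}<\mathfrak d$ consistent, in two different models with continuum $\aleph_2$. Miller [11] proved a dual result: consistently, every function on a set of $\mathfrak b$ reals extends to a Borel function.

We show that, for regular values, the displayed inequalities are the only restrictions.

**Theorem B.** *Assume GCH. Let $\langle\kappa_\alpha:1\le\alpha<\omega_1\rangle$ be a non-increasing sequence of regular uncountable cardinals, and let $\mu\le\min_\alpha\kappa_\alpha$ be regular and uncountable. There is a ccc extension in which $\operatorname{cov}(\mathcal M)=\mu$, $\mathfrak d=2^{\aleph_0}=\kappa_1$, and the following hold for every $\alpha$.*

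* *(a) Every $\Sigma^1_2$ subset of $2^\omega$ is a union of $\kappa_\alpha$ many $\Pi^0_\alpha$ sets.*
* *(b) No Borel subset of $2^\omega$ outside $\Sigma^0_{\alpha+1}$ is a union of fewer than $\kappa_\alpha$ many $\Pi^0_\alpha$ sets.*
* *(c) Every Borel function $2^\omega\to\omega^\omega$ is a union of $\kappa_{\alpha+1}$ many $\Sigma^0_\alpha$-measurable partial functions, and some $\Sigma^0_{\alpha+1}$-measurable function $2^\omega\to2^\omega$ is not a union of fewer.*

Thus $\lambda_\alpha=\kappa_\alpha$ for all $\alpha$, and $\mathfrak{dec}=\kappa_2$. For example, it is consistent that
$$\operatorname{cov}(\mathcal M)<\lambda<\mathfrak{dec}<\mathfrak d .$$
Also, any prescribed $\alpha$ can be the least ordinal such that every analytic set is a union of $\aleph_1$ many $\Pi^0_\alpha$ sets.

Working in $2^\omega$ loses nothing. If $D_\xi$ $(\xi<\omega_1)$ are disjoint countable dense subsets of $\mathbb R$, then the sets $(\mathbb R\setminus D_\xi)^\omega$ cover $\mathbb R^\omega$. So every Polish space is a union of $\aleph_1$ zero-dimensional $G_\delta$ subspaces.

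### Methods

Theorem A combines Borel determinacy [7] with a fixed point lemma in the spirit of Steel's tagged trees [15]. Theorem B uses a variant of Miller's $\alpha$-forcing, and the rank arguments in both proofs are adapted from [10]. The main step for Theorem B is a preservation theorem, exact at each Borel level, for finite support iterations. It uses a compactness argument related to those in [11] and [13]. The last step is the submodel method of Goldstern, Kellner, Mejía and Shelah [3]. Standard facts are in [4, 5].

For a finite sequence $s$, we write $[s]$ for the basic clopen set it determines.

## 2. Forests

Given countably many *roots*, each with a rank in $[1,\omega_1)$, we build a countable forest $W$ with a rank function $r$. Nodes of rank 1 are leaves. A node of rank $\delta>1$ has infinitely many children, with ranks in $[1,\delta)$. If $\delta$ is a successor, all of them have rank $\delta-1$. We arrange that

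$(\dagger)$ for each $\gamma$, only finitely many nodes $w$ have a parent $v$ with $r(w)<\gamma<r(v)$.

To do this, represent a node as a root followed by a finite sequence of integers, and fix an injection $m$ of these objects into $\omega$. List the ordinals up to the supremum of the ranks of the roots as $\beta_0,\beta_1,\dots$. If the parent of $w$ has limit rank $\delta$, put
$$r(w)=\max\bigl(\{1\}\cup\{\beta_l:l\le m(w),\ \beta_l<\delta\}\bigr).$$
Then $r(w)<\beta_l<\delta$ implies $m(w)<l$, which gives $(\dagger)$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $1\le\alpha<\omega_1$. There are a Borel map $e:2^\omega\to2^\omega$, a countable family $\mathcal O$ of subsets of $2^\omega$, and a family of "large" subsets of $2^\omega$, closed under countable intersections, with the following properties.*

* *(a) Every $\Sigma^0_\alpha$ set agrees on some large set with a union of members of $\mathcal O$.*
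* *(b) If $\Lambda$ is large and $f:2^\omega\to2^\omega$ is $\Sigma^0_\alpha$-measurable, then $e(c)=f(c)$ for some $c\in\Lambda$.*

*Proof.* Take a forest with roots $\rho_n$ $(n<\omega)$ of rank $\alpha+2$. Identify the domain $2^\omega$ with $2^L$, where $L$ is the set of leaves. Extend each $c\in2^L$ to $W$ by recursion: for a non-leaf $v$, let $c(v)=1$ if some child $w$ has $c(w)=0$, and let $c(v)=0$ otherwise. Put $e(c)(n)=c(\rho_n)$. This map is Borel.

A *literal* is a pair $(v,0)$ with $v\in W$, or a pair $(v,1)$ with $v\in L$. Its rank is $r(v)$. A *witness* for $v$ is the literal $(v,1)$ if $v$ is a leaf, and any literal $(w,0)$ with $w$ a child of $v$ otherwise. A *condition* is a finite set of literals that never contains both $(v,0)$ and a witness for $v$. Its rank is the largest rank of its literals, or 0 if it is empty. Two conditions are *compatible* if their union is a condition. Put
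$$O_p=\{c:c(v)=i\text{ for all }(v,i)\in p\},$$
and let $\mathcal O$ be the family of these sets. Incompatible conditions give disjoint sets. We use three observations.

(i) If $(v,0)\notin p$, then a witness for $v$ can be added to $p$. For a non-leaf $v$, use a child $w$ such that neither $w$ nor any child of $w$ occurs in $p$.

(ii) Suppose that the union of a chain of conditions $p_0\subseteq p_1\subseteq\cdots$ contains, for every $v$, either $(v,0)$ or a witness for $v$. Then its leaf literals determine a point $c\in\bigcap_nO_{p_n}$. Indeed, by induction on rank, $c(v)=0$ exactly when $(v,0)$ is in the union.

(iii) For each $p$ and $\gamma\ge1$ there is a condition $p^*$ of rank $\le\gamma$, compatible with $p$, such that every condition of rank $<\gamma$ compatible with $p^*$ is compatible with $p$. To see this, consider the nodes $w$ whose parent $v$ satisfies $(v,0)\in p$ and $r(w)<\gamma<r(v)$. By $(\dagger)$ there are finitely many. Add a witness for each of them to $p$, and let $p^*$ consist of the literals of rank $\le\gamma$ in the result. A literal of rank $<\gamma$ that conflicts with a discarded literal is $(w,0)$ for one of these $w$, so it conflicts with $p^*$.

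A set $D$ of conditions is *predense* if every condition is compatible with a member of $D$. Write $O_D=\bigcup_{p\in D}O_p$. Call a set *large* if it contains $\bigcap_nO_{D_n}$ for some predense sets $D_n$ consisting of conditions of rank $\le\alpha$. By (i) and (ii), every large set meets every $O_p$.

For (a), we show by induction on $1\le\gamma\le\alpha$ that each $\Sigma^0_\gamma$ set $S$ agrees on a large set with some $O_D$, where the members of $D$ have rank $\le\gamma$. This is clear for open sets.

For $\gamma>1$, write $S=\bigcup_i(2^L\setminus S_i)$, where $S_i$ agrees on a large set with $O_{D_i}$ and the members of $D_i$ have rank $<\gamma$. Let $D_i'$ consist of the conditions of rank $\le\gamma$ that are incompatible with every member of $D_i$. If $p$ is incompatible with every member of $D_i$, then $p^*\in D_i'$. So $D_i\cup D_i'$ is predense. On the large set $O_{D_i\cup D_i'}$, the complement of $O_{D_i}$ is $O_{D_i'}$. Hence $D=\bigcup_iD'_i$ works.

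For (b), choose sets $D_n^i$ of conditions of rank $\le\alpha$ that represent $\{c:f(c)(n)=i\}$ in this way. The set $D_n^0\cup D_n^1$ is predense, because large sets meet every $O_p$. Shrinking $\Lambda$, we may assume that all these representations are valid on $\Lambda$, and that $\Lambda=\bigcap_nO_{D_n}$ as in the definition of large.

Enumerate $W$. We build $\emptyset=p_0\subseteq p_1\subseteq\cdots$ so that, for $m\ge n$, the condition $p_n$ mentions neither $\rho_m$ nor a child of $\rho_m$. Given $p_n$, do the following.

1. Extend it to include a member of $D_n$, and a member of $D_n^i$ for some $i$. These have rank $\le\alpha$, so they mention no root and no child of a root.
2. Add $(\rho_n,0)$ if $i=0$, and add a witness for $\rho_n$ if $i=1$.
3. For each of the first $n$ nodes $v$ of $W$ that lies in one of the trees of $\rho_0,\dots,\rho_n$, add a witness unless $(v,0)$ is present.

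The point $c$ given by (ii) lies in $\Lambda$ and satisfies $e(c)=f(c)$. ∎

**Proof of Theorem A.** A parametrization gives $2^{\aleph_0}$ disjoint uniformizations of bounded rank, by fixing the second coordinate.

Conversely, let $u_\eta$ $(\eta<\omega_1)$ be disjoint Borel uniformizations of bounded rank. If $X$ is countable, apply the Borel isomorphism theorem to each section. Otherwise we may assume that $X=2^\omega$.

Take a continuous bijection $\pi$ from a closed set $F\subseteq\omega^\omega$ onto $B$. The closed set $\{(x,z):z\in F,\ \pi(z)\in\{x\}\times Y\}$ is Borel isomorphic to $B$ by a map preserving the first coordinate. Composition with fixed Borel maps preserves bounded rank. So we may assume that $B\subseteq2^\omega\times\omega^\omega$ is closed and that every $u_\eta$ is $\Sigma^0_\beta$-measurable.

Apply Lemma 1 with $\alpha=\beta+1$, and regard the values of $e$ as subsets of $\omega^{<\omega}$. Consider the game in which the players alternate bits, I producing $x\in2^\omega$ and II producing $c\in2^\omega$. Player II wins if $e(c)$ is a nonempty perfect tree all of whose branches lie in $B_x$. For a perfect tree, the last requirement says that $[x{\restriction}|s|]\times[s]$ meets $B$ for every node $s$. So the game is Borel, and hence determined.

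*Player I has no winning strategy.* A strategy for I gives a continuous map $c\mapsto x(c)$. The functions $v_\eta(c)=u_\eta(x(c))$ are $\Sigma^0_\beta$-measurable, and any two of them differ at every point.

For $O\in\mathcal O$ and $s\in\omega^{<\omega}$, let $J(O,s)$ be the set of $\eta$ for which there is a large $\Lambda$ with $s\subseteq v_\eta(c)$ for all $c\in O\cap\Lambda$. By Lemma 1(a), each $\eta$ has a large set $\Lambda_\eta$ such that, for all $c\in\Lambda_\eta$ and all $s$,
$$s\subseteq v_\eta(c)\iff\exists O\in\mathcal O\ \bigl(c\in O\text{ and }\eta\in J(O,s)\bigr).\tag{1}$$
There are only countably many sets $J(O,s)$. Choose a nonempty countable $J\subseteq\omega_1$ that misses each countable one and contains at least two elements of each uncountable one. Define
$$f(c)=\{v_\eta(c){\restriction}n:\eta\in J,\ n<\omega\}.$$
Then $f$ is $\Sigma^0_{\beta+1}$-measurable. Since $B$ is closed, every branch of $f(c)$ lies in $B_{x(c)}$.

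Let $\Lambda=\bigcap_{\eta\in J}\Lambda_\eta$. For $c\in\Lambda$ the tree $f(c)$ is perfect. Indeed, if $s\in f(c)$, then (1) gives $O\ni c$ such that $J(O,s)$ meets $J$. So $J(O,s)$ contains distinct $\eta,\eta'\in J$. By (1) again, $v_\eta(c)$ and $v_{\eta'}(c)$ are distinct branches through $s$.

By Lemma 1(b), some $c\in\Lambda$ has $e(c)=f(c)$. Playing this $c$ defeats the strategy.

So II has a winning strategy. It yields a Borel map $x\mapsto T_x$, where $T_x$ is a nonempty perfect tree whose branches lie in $B_x$. Repeatedly choosing the first pair of incompatible extensions in $T_x$ gives a Borel injection $X\times2^\omega\to B$ that preserves the first coordinate. There is also such an injection $B\to X\times2^\omega$. The Borel Schröder–Bernstein construction applied to these two maps gives a parametrization. ∎

## 4. The forcing

Let $2\le\alpha<\omega_1$ and $A\subseteq2^\omega$. Call $h:A\to\omega^\omega$ *$\alpha$-simple* if for each $n$ there is $1\le\gamma<\alpha$ such that all the sets $\{x\in A:h(x)(n)=i\}$ are relatively $\Sigma^0_\gamma$ in $A$. Thus "$(\gamma+1)$-simple" means "$\Sigma^0_\gamma$-measurable".

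**Lemma 2.** *If $h:A\to\omega^\omega$ is $\alpha$-simple and its graph lies in a closed set $F\subseteq2^\omega\times\omega^\omega$, then some $\Pi^0_\alpha$ set $C$ satisfies $A\subseteq C\subseteq\operatorname{proj}F$.*

*Proof.* Choose $S_{n,i}\in\Sigma^0_{\gamma_n}$, with $\gamma_n<\alpha$, such that $S_{n,i}\cap A=\{x:h(x)(n)=i\}$. Let $C$ consist of those $x\in\bigcap_n\bigcup_iS_{n,i}$ such that, for every $s\in\omega^{<\omega}$,
$$x\in\bigcap_{n<|s|}S_{n,s(n)}\ \Longrightarrow\ ([x{\restriction}|s|]\times[s])\cap F\neq\emptyset .$$
This set is $\Pi^0_\alpha$ and contains $A$. If $x\in C$, choose $z$ with $x\in S_{n,z(n)}$ for all $n$. Then $(x,z)\in F$. ∎

Now fix an arbitrary function $h:A\to\omega^\omega$. We define a forcing $\mathbb Q_\alpha(h)$ that makes $h$ a countable union of $\alpha$-simple functions.

If $\alpha$ is a successor, let $\alpha_n=\alpha-1$ for all $n$. Otherwise let $\langle\alpha_n\rangle$ be a strictly increasing sequence of nonzero ordinals cofinal in $\alpha$. Take a forest $W$ with roots $\rho(k,n,i)$ of rank $\alpha_n$, for $k,n,i<\omega$. Put $R_k=\{\rho(k,n,i):n,i<\omega\}$, and for $x\in A$ put
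$$R^+_{x,k}=\{\rho(k,n,h(x)(n)):n<\omega\},\qquad R^-_{x,k}=R_k\setminus R^+_{x,k}.$$

A *block* is a set of the form $\{v\in R_k:r(v)=\alpha_n\}$. Let $\mathcal E$ be the countable family consisting of the singletons of nodes and the cofinite subsets of blocks. The members of any $E\in\mathcal E$ have a common rank $r(E)$. For a set $E$ of nodes, $\operatorname{ch}(E)$ is the set of children of its members.

There are three kinds of *atoms* $a$. Each comes with disjoint sets $a^+,a^-\subseteq2^\omega\times W$.

| atom $a$ | $a^+$ | $a^-$ |
|---|---|---|
| $(\sigma,v)$, for $\sigma\in2^{<\omega}$ and a leaf $v$ | $[\sigma]\times\{v\}$ | $\emptyset$ |
| $(x,E)$, for $x\in2^\omega$ and $E\in\mathcal E$ | $\{x\}\times\operatorname{ch}(E)$ | $\{x\}\times E$ |
| a *promise* $(x,k)$, for $x\in A$ and $k<\omega$ | $\{x\}\times(R^+_{x,k}\cup\operatorname{ch}(R^-_{x,k}))$ | $\{x\}\times R^-_{x,k}$ |

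For the last two kinds, $x$ is the *point* of the atom. Atoms $a,b$ *conflict* if $a^+\cap b^-$ or $a^-\cap b^+$ is nonempty. The conditions of $\mathbb Q_\alpha(h)$ are the finite sets of pairwise non-conflicting atoms, ordered by reverse inclusion. Write $p^\pm=\bigcup_{a\in p}a^\pm$.

Atoms with different points never conflict. There are only countably many atoms with a given point, and only countably many with no point. So the $\Delta$-system lemma shows that the forcing is ccc.

A *witness* for $(x,v)$ is an atom $(\sigma,v)$ with $\sigma\subseteq x$ if $v$ is a leaf, and an atom $(x,\{w\})$ with $w$ a child of $v$ otherwise. Witnesses have two properties.

* **(W1)** A witness for $(x,v)$ conflicts with every atom $b$ such that $(x,v)\in b^-$.
* **(W2)** If $(x,v)\notin p^-$, then a witness for $(x,v)$ can be added to $p$.

(W1) is read off from the table. For (W2), if $v$ is a leaf, take $\sigma$ long enough to separate $x$ from the other points of $p$. Otherwise take a child $w$ such that neither $w$ nor any child of $w$ is the node $u$ of an atom $(\sigma,u)$ or $(y,\{u\})$ of $p$.

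Let $G$ be generic. For a leaf $v$, put $S_v=\bigcup\{[\sigma]:(\sigma,v)\in\bigcup G\}$. For any other node, put $S_v=\bigcup_{w\in\operatorname{ch}(\{v\})}(2^\omega\setminus S_w)$. Then $S_v\in\Sigma^0_{r(v)}$. For each ground model real $x$,
$$x\notin S_v\iff(x,v)\in p^-\text{ for some }p\in G.\tag{2}$$
Indeed, by (W1), (W2) and genericity, the right side fails exactly when $\bigcup G$ contains a witness for $(x,v)$. By induction on $r(v)$, this happens exactly when $x\in S_v$. Here we use that, for a non-root $w$, we have $(x,w)\in p^-$ if and only if $(x,\{w\})\in p$.

**Lemma 3.** *$\mathbb Q_\alpha(h)$ forces that $h$ is a countable union of $\alpha$-simple functions, and that the set of ground model reals is meager.*

*Proof.* Let $A_k=\{x:(x,k)\in\bigcup G\}$. A condition involves the trees of only finitely many $R_k$, so $A=\bigcup_kA_k$ by density. For $x\in A_k$, (2) gives $x\in S_{\rho(k,n,i)}$ if and only if $h(x)(n)=i$. So $h{\restriction}A_k$ is $\alpha$-simple.

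By density, the open set $S_v$ is dense for every leaf $v$, and every ground model real lies outside one of these sets. ∎

Given $H\subseteq2^\omega$, define the *$H$-rank* of an atom as follows. Atoms with no point, or with their point in $H$, have rank 0. Any other atom $(x,E)$ has rank $r(E)$, and any other promise has rank $\alpha$. The rank of a condition is the largest rank of its atoms, or 0 if it is empty.

**Lemma 4.** *Fix $H$ and $1\le\gamma<\alpha$. For every condition $p$ there is a condition $p^*$ of rank $\le\gamma$ such that every condition of rank $<\gamma$ compatible with $p^*$ is compatible with $p$. If $\gamma+1<\alpha$, then $p^*$ is also compatible with $p$.*

*Proof.* We keep all atoms of $p$ of rank $\le\gamma$. Suppose that an atom $b$ of rank $<\gamma$ conflicts with an atom $a\in p$ of rank $>\gamma$. We must ensure that $b$ conflicts with an atom of $p^*$.

The point $x$ of $a$ is outside $H$. So $b$ either has no point or is $(x,E)$ with $r(E)<\gamma$. The conflict therefore has one of two forms:

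* (I) $(x,v)\in a^-\cap b^+$ with $r(v)\le\gamma$. Then $a$ is a promise $(x,k)$, and $v\in R^-_{x,k}$.
* (II) $(x,v)\in a^+\cap b^-$ with $r(v)<\gamma$.

*Case $\gamma+1<\alpha$.* For each promise $(x,k)\in p$ and each block $K\subseteq R_k$ of rank $\le\gamma$, add the atom $(x,K\cap R^-_{x,k})$. Such blocks exist only if $\alpha$ is a limit. In that case there are finitely many for each $k$, and $K\cap R^-_{x,k}$ is $K$ minus one node. These additions change neither $p^+$ nor $p^-$. They take care of (I), and of (II) when the parent of $v$ has rank $\le\gamma$.

In the remaining instances of (II), either $v\in R^+_{x,k}$ has rank $<\gamma$, or $v$ has a parent of rank $>\gamma$. By $(\dagger)$, only finitely many such pairs $(x,v)$ arise. They lie in $p^+$, so by (W2) we can add a witness for each of them in turn. These witnesses have rank $<\gamma$, and by (W1) they take care of the remaining conflicts. Let $p^*$ consist of the atoms of rank $\le\gamma$ in the resulting extension of $p$.

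*Case $\gamma+1=\alpha$.* Each $R_k$ is a block of rank $\gamma$, and the atoms of rank $>\gamma$ are the promises $(x,k)$ with $x\notin H$. Replace each such promise in $p$ by $(x,R_k\setminus F)$, where $F$ is the finite set of $v\in R_k$ for which $p$ contains a witness for $(x,v)$.

By (W1), $R^-_{x,k}\subseteq R_k\setminus F$. This takes care of (I). It also takes care of (II), since there $v$ cannot be a root. An atom that conflicts with $(x,R_k\setminus F)$ is either the removed promise or a witness for some $(x,v)$ with $v\in R_k\setminus F$. No such atom is present, so the resulting set $p^*$ is a condition. ∎

## 5. Preservation

Let $\theta$ be a regular uncountable cardinal. Let $\Pi_0(\theta)$ be the class of clopen subsets of $2^\omega$. For $1\le\gamma<\omega_1$, let $\Sigma_\gamma(\theta)$ consist of the unions of fewer than $\theta$ sets from $\bigcup_{\delta<\gamma}\Pi_\delta(\theta)$, and let $\Pi_\gamma(\theta)$ consist of their complements. These classes increase with $\gamma$, and $\Pi^0_\gamma\subseteq\Pi_\gamma(\theta)$. The class $\Sigma_\gamma(\theta)$ is closed under unions of fewer than $\theta$ sets, and $\Pi_1(\theta)$ is the class of closed sets.

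Fix a ccc forcing. A *0-name* is a name for a clopen set, given by a countable maximal antichain that decides it. For $\gamma\ge1$, a *$\gamma$-name* has the form
$$\dot C=2^\omega\setminus\bigcup_{i\in I}\dot C_i ,$$
where $|I|<\theta$ and $\dot C_i$ is a $\gamma_i$-name for some $\gamma_i<\gamma$. When $\gamma\ge2$ we require $\gamma_i\ge1$.

Every name for a $\Pi_\gamma(\theta)$ set is forced to equal a $\gamma$-name. To see this, use the ccc to bound the number of terms by some $\nu<\theta$, index the terms by pairs consisting of an element of $\nu$ and a level, and fill unused places with the empty set. By regularity of $\theta$, a $\gamma$-name is built from fewer than $\theta$ many 0-names.

For a name $\dot C$ for a set of reals, define in the ground model
$$\operatorname{Poss}(\dot C)=\{x\in2^\omega:\text{some condition forces }x\in\dot C\}.$$

**Definition.** A forcing is *$(\beta,\theta)$-tame* if it is ccc and $\operatorname{Poss}(\dot C)\in\Sigma_{\gamma+1}(\theta)$ for every $\gamma\le\beta$ and every $\gamma$-name $\dot C$.

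The requirement for $\gamma=0$ always holds. Since $\operatorname{Poss}$ commutes with unions, we also have the following for $\gamma\ge1$.

(3) If a forcing is $(\delta,\theta)$-tame for all $\delta<\gamma$, and $\dot S$ names a $\Sigma_\gamma(\theta)$ set, then $\operatorname{Poss}(\dot S)\in\Sigma_\gamma(\theta)$.

**Proposition 5.** *A finite support iteration of $(\beta,\theta)$-tame forcings is $(\beta,\theta)$-tame.*

*Proof.* We show by induction on $\gamma\le\beta$ that every segment $\mathbb P_\eta/G_\xi$ is $(\gamma,\theta)$-tame in $V[G_\xi]$. For fixed $\gamma\ge1$ we use induction on $\eta$. At a successor stage, compute $\operatorname{Poss}$ in two steps and apply (3) to $\Sigma_{\gamma+1}(\theta)$.

Let $\eta>\xi$ be a limit, work in $V[G_\xi]$, and let $\dot C$ be a $\gamma$-name. For $\xi\le\zeta<\eta$, let $\dot D_\zeta$ name the set of reals of $V[G_\zeta]$ that every condition of $\mathbb P_\eta/G_\zeta$ forces into $\dot C$. Its complement is $\operatorname{Poss}(2^\omega\setminus\dot C)$, as computed in $V[G_\zeta]$. By (3) and the induction on $\gamma$, the name $\dot D_\zeta$ therefore denotes a $\Pi_\gamma(\theta)$ set. By the induction on $\eta$,
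$$T_\zeta=\operatorname{Poss}(\dot D_\zeta)\in\Sigma_{\gamma+1}(\theta).$$

The set $T_\zeta$ consists of the reals forced into $\dot C$ by some condition of $\mathbb P_\zeta/G_\xi$. So these sets increase with $\zeta$, and their union is $\operatorname{Poss}(\dot C)$. If $\operatorname{cf}\eta<\theta$, we are done. Otherwise all the 0-names in $\dot C$ appear at some stage $\zeta<\eta$, and then $\operatorname{Poss}(\dot C)=T_\zeta$. ∎

A *support* of a $\gamma$-name for $\mathbb Q_\alpha(h)$ is a set $H\subseteq2^\omega$ containing all points that occur in the antichains of its 0-names. There is always a support of size $<\theta$.

**Lemma 6.** *Let $1\le\gamma<\alpha$, and let $\dot C$ be a $\gamma$-name for $\mathbb Q_\alpha(h)$ with support $H$. If $p\Vdash x\in\dot C$, then the condition $p^*$ of Lemma 4 also forces $x\in\dot C$.*

*Proof.* We use induction on $\gamma$. If the conclusion fails, then some $q\le p^*$ forces $x\in\dot C_i$ for some $i$. There is a condition $q'$ of rank $\le\gamma_i$ that is compatible with $q$ and forces $x\in\dot C_i$. If $\gamma_i=0$, take $q'$ from the deciding antichain. Otherwise use the induction hypothesis, noting that $\gamma_i+1<\alpha$.

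Now $q'$ has rank $<\gamma$ and is compatible with $p^*$. So it is compatible with $p$, a contradiction. ∎

**Proposition 7.** *$\mathbb Q_\alpha(h)$ is $(\beta,\theta)$-tame if $\beta<\alpha$, and also if $|\operatorname{dom}h|<\theta$.*

*Proof.* Let $\dot C$ be a $\gamma$-name, where $1\le\gamma\le\beta$. Take a support $H$ of size $<\theta$. If $|\operatorname{dom}h|<\theta$, include $\operatorname{dom}h$ in $H$. Call a condition *plain* if the points of all its promises lie in $H$.

Let $\dot D$ be a $\delta$-name occurring in the construction of $\dot C$, where $1\le\delta\le\gamma$. We allow $\dot D=\dot C$. Then:

(4) If $p\Vdash x\in\dot D$, then some plain condition forces $x\in\dot D$. If $\delta<\gamma$, it can be chosen compatible with $p$.

This follows from Lemmas 4 and 6 if $\beta<\alpha$. It is trivial if $\operatorname{dom}h\subseteq H$.

Topologize the set of atoms so that, for each $E$, the atoms $(x,E)$ form a clopen copy of $2^\omega$, and all other atoms are isolated. The conflict relation is closed. Indeed, once the discrete data of two atoms are fixed, a conflict is either impossible, or equivalent to a statement $\sigma\subseteq x$, or equivalent to equality of the two points.

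A *box* is a finite product $U$ of nonempty compact open sets of atoms such that every tuple in $U$ enumerates a plain condition. We identify tuples with the conditions they enumerate. Boxes are compact, and there are fewer than $\theta$ of them. Write $U\parallel U'$ if every member of $U$ is compatible with every member of $U'$. Since conflict is closed, every plain condition lies in a box, and any two compatible plain conditions lie in boxes $U\parallel U'$.

We claim that, for every box $U$ and every $\dot D$ as above,
$$\dot D[U]:=\{x:\text{some }p\in U\text{ forces }x\in\dot D\}\in\Pi_\delta(\theta).$$

Suppose first that $\delta=1$. A condition $p$ fails to force $x\in\dot D$ exactly when there are $\sigma\subseteq x$ and a condition $q$ compatible with $p$ such that $q\Vdash[\sigma]\cap\dot D=\emptyset$. This is an open property of $(p,x)\in U\times2^\omega$. So $\dot D[U]$ is the projection of a compact set, and is closed.

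Now let $\delta>1$ and $\dot D=2^\omega\setminus\bigcup_i\dot D_i$. By (4), a condition fails to force $x\in\dot D$ exactly when it is compatible with a plain condition that forces $x\in\dot D_i$ for some $i$. By compactness of $U$, it follows that $x\notin\dot D[U]$ if and only if there are finitely many triples $(U_j,U_j',i_j)$ with
$$U\subseteq\bigcup_jU_j,\qquad U_j\parallel U_j'\ \text{ for all }j,\qquad x\in\bigcap_j\dot D_{i_j}[U'_j].$$
Only the last requirement involves $x$. By induction, it defines a set in $\Pi_{\delta'}(\theta)$ for some $\delta'<\delta$. There are fewer than $\theta$ finite lists of triples, so the claim follows.

By (4), $\operatorname{Poss}(\dot C)=\bigcup_U\dot C[U]$, and this set is in $\Sigma_{\gamma+1}(\theta)$. ∎

The same forcing supplies the sets that will be hard to cover.

**Lemma 8.** *Let $1\le\beta<\omega_1$. The forcing $\mathbb Q_{\beta+2}(\emptyset)$ adds a $\Pi^0_{\beta+1}$ set $Z_\beta$ and a set $Y_\beta\subseteq Z_\beta$ of size $(2^{\aleph_0})^V$ with the following property. For every regular uncountable $\theta$, in any further $(\beta,\theta)$-tame extension, every $\Pi^0_\beta$ subset of $Z_\beta$ contains fewer than $\theta$ points of $Y_\beta$.*

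Here and below, Borel sets are reinterpreted from their codes.

*Proof.* Fix a root $\rho$. It has rank $\beta+1$. Put $Z_\beta=2^\omega\setminus S_\rho$ and $Y_\beta=Z_\beta\cap V$. The atom $(x,\{\rho\})$ can be added to any condition in which $x$ is not a point. So $Y_\beta$ meets every infinite ground model set of reals, and therefore has the stated size.

Let $\dot C$ be a $\beta$-name that is forced to be a subset of $Z_\beta$, and let $H$ be a support of size $<\theta$. Suppose that $x\notin H$ and $p\Vdash x\in\dot C$. By Lemma 6, a condition $p^*$ of rank $\le\beta$ forces $x\in\dot C$. Since $r(\rho)>\beta$, we have $(x,\rho)\notin(p^*)^-$. By (W2), some extension of $p^*$ forces $x\in S_\rho$, a contradiction. Thus every $\Pi_\beta(\theta)$ subset of $Z_\beta$ contains fewer than $\theta$ points of $Y_\beta$.

Now work in this extension. Let $\dot C$ be a name, for a $(\beta,\theta)$-tame forcing, that is forced to be a $\Pi^0_\beta$ subset of $Z_\beta$. Then $\operatorname{Poss}(\dot C)$ is a union of fewer than $\theta$ many $\Pi_\beta(\theta)$ subsets of $Z_\beta$. By regularity of $\theta$, it contains fewer than $\theta$ points of $Y_\beta$. ∎

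## 6. Proof of Theorem B

The sequence $\langle\kappa_\alpha\rangle$ takes finitely many values $\nu_0>\dots>\nu_n$. Let $\nu_i$ be its value on $[a_i,a_{i+1})$, where $1=a_0<\dots<a_{n+1}=\omega_1$. Put
$$\nu_{n+1}=\mu,\qquad\theta_i=\nu_0^{+i}\quad(0\le i\le n+1),\qquad\Theta=\theta_{n+1}.$$

### Step 1: an iteration

Let $\mathbb P$ be the following finite support iteration of length $\Theta$.

* Stage 0 adds $\Theta$ Cohen reals.
* Stage $\beta$, for $1\le\beta<\omega_1$, forces with $\mathbb Q_{\beta+2}(\emptyset)$.
* Each later stage forces with $\mathbb Q_2(\emptyset)$ or with some $\mathbb Q_{a_i}(h)$, where $1\le i\le n$ and $|\operatorname{dom}h|<\theta_i$.

We use $\mathbb Q_2(\emptyset)$ cofinally often. Since $\Theta^{<\Theta}=\Theta$, the usual bookkeeping ensures that every such pair $(i,h)$ in the final model is used.

The forcing is ccc and makes $2^{\aleph_0}=\Theta$. Fix a name for an enumeration $\langle y_\xi:\xi<\Theta\rangle$ of $2^\omega$. The extension $V[G]$ has the following properties.

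**(U)** For $1\le i\le n$, every partial function from $2^\omega$ to $\omega^\omega$ of size $<\theta_i$ is a countable union of $a_i$-simple functions. Every set of fewer than $\Theta$ reals is meager.

**(L)** For $0\le i\le n$ and $\beta\in[a_i,a_{i+1})$, there is a $\theta_i$-sequence of points of $Z_\beta$ such that each $\Pi^0_\beta$ subset of $Z_\beta$ contains only boundedly many terms. There is also a $\Theta$-sequence of reals such that each meager set contains only boundedly many terms.

Property (U) follows from Lemma 3. For (L), every iterand after stage $\beta$ is $(\beta,\theta_i)$-tame by Proposition 7. This is clear when $h=\emptyset$. For $\mathbb Q_{a_j}(h)$, we have $\beta<a_j$ if $j>i$, and $|\operatorname{dom}h|<\theta_i$ if $j\le i$. So, by Proposition 5 and Lemma 8, any $\theta_i$-sequence of distinct points of $Y_\beta$ works. The last part of (L) is witnessed by the Cohen reals added at limit stages.

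### Step 2: a submodel

Work in $V$, and let $\chi$ be a large regular cardinal. We construct $N\prec H(\chi)$, containing all the parameters above, such that
$$N^\omega\subseteq N,\qquad|N|=\nu_0,\qquad\nu_0\subseteq N,\qquad\operatorname{cf}(N\cap\theta_i)=\nu_i\quad(0\le i\le n+1).$$

Put $N_{n+2}=H(\chi)$. For $i=n+1,\dots,1$, let $N_i$ be the union of an increasing chain of length $\nu_i$ of elementary submodels of $N_{i+1}$, chosen as follows.

* Each model has size $\theta_{i-1}$, is closed under countable sequences, and contains the parameters and all ordinals $\le\theta_{i-1}$.
* For $i<j\le n+1$, each model includes a fixed cofinal subset of $N_j\cap\theta_j$ of size $\nu_j$.
* The suprema of the intersections of the models with $\theta_i$ strictly increase.

This is possible because $\theta_{i-1}^{\aleph_0}=\theta_{i-1}\ge\nu_0$ and $\theta_i\subseteq N_{i+1}$. The union $N_i$ is closed under countable sequences because $\nu_i$ is regular and uncountable. Then $N=N_1$ is as required. It has one further property.

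(5) For $1\le i\le n+1$, the set $N\cap\Theta$ is covered by a family $\mathcal A_i\subseteq N\cap[\Theta]^{<\theta_i}$ of size at most $\nu_i$.

This follows by downward induction on $i$, starting from the single set $\Theta$. If a nonempty $b\in N$ has size $\le\theta_i$, take a surjection $g:\theta_i\to b$ in $N$. Then $b\cap N$ is covered by the sets $g[\xi]$, where $\xi$ ranges over a cofinal subset of $N\cap\theta_i$ of size $\nu_i$. Since the $\nu_i$ are non-increasing, the resulting family has size at most $\nu_i$.

Every maximal antichain of $\mathbb P\cap N$ is countable and so belongs to $N$. By elementarity it is maximal in $\mathbb P$. Thus $\mathbb P\cap N$ is a complete subforcing of $\mathbb P$. Our model is
$$V'=V[G\cap N].$$

Let $M=N[G]$. Then $M\prec H(\chi)^{V[G]}$, and by the ccc $M$ has the same ordinals as $N$. The nice $(\mathbb P\cap N)$-names for reals are exactly the nice $\mathbb P$-names for reals that belong to $N$. So $M$ and $V'$ have the same reals, and the elements of $2^\omega\cap V'$ are the $y_\xi$ with $\xi\in N\cap\Theta$. Counting nice names gives $2^{\aleph_0}\le\nu_0$ in $V'$.

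### Step 3: upper bounds

Let $1\le i\le n$, and let $f:2^\omega\to\omega^\omega$ be a Borel function coded in $V'$. Take a name for $f$ in $N$. For each $b\in\mathcal A_i$, apply (U) to $f{\restriction}\{y_\xi:\xi\in b\}$. By elementarity, $N$ contains a nice name for a real coding Borel sets $S^{b,k}_{m,j}$ $(k,m,j<\omega)$ such that:

* for each $k,m$, the sets $S^{b,k}_{m,j}$ all lie in one class $\Sigma^0_\gamma$ with $\gamma<a_i$;
* the sets $A_{b,k}=\{x:\forall m,j\ (x\in S^{b,k}_{m,j}\Leftrightarrow f(x)(m)=j)\}$, for $k<\omega$, cover $\{y_\xi:\xi\in b\}$.

The family of these names is chosen in $V$, so the family of their values belongs to $V'$. By (5), the sets $A_{b,k}$ cover $2^\omega$ in $V'$. Hence in $V'$ the function $f$ is a union of $\nu_i$ many $a_i$-simple functions.

For $\alpha<a_1$ we can use singletons instead, since $2^{\aleph_0}\le\nu_0$. So for every $\alpha\ge2$, each Borel function is a union of $\kappa_\alpha$ many $\alpha$-simple functions. This proves the first half of (c).

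Every Borel set $B\subseteq2^\omega$ is the injective projection of a closed set $F\subseteq2^\omega\times\omega^\omega$, and $F$ is then the graph of a Borel function on $B$. By Lemma 2, $B$ is a union of $\kappa_\alpha$ many $\Pi^0_\alpha$ sets for $\alpha\ge2$. For $\alpha=1$, singletons suffice. Every $\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets, so (a) follows.

Similarly, for each $b\in\mathcal A_{n+1}$ choose in $N$ a name for a meager $F_\sigma$ set containing $\{y_\xi:\xi\in b\}$. These sets show that $\operatorname{cov}(\mathcal M)\le\mu$ in $V'$.

### Step 4: lower bounds

Let $\beta\in[a_i,a_{i+1})$. The model $M$ contains a code for $Z_\beta$ and, by elementarity, a sequence $\langle z_\xi:\xi<\theta_i\rangle$ as in (L).

Consider in $V'$ a family of fewer than $\nu_i$ many $\Pi^0_\beta$ subsets of $Z_\beta$. Each member $C$ has a code in $M$, and the inclusion $C\subseteq Z_\beta$ holds in $V[G]$ by absoluteness. So $\{\xi:z_\xi\in C\}$ has a bound in $M\cap\theta_i=N\cap\theta_i$. This set of ordinals still has cofinality $\nu_i$ in $V[G]$, so some $\xi\in N\cap\theta_i$ exceeds all these bounds. Then $z_\xi\in V'\cap Z_\beta$ is not covered by the family.

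Thus $Z_\beta$ is not a union of fewer than $\kappa_\beta$ many $\Pi^0_\beta$ sets in $V'$. By Wadge's lemma, $Z_\beta$ is a continuous preimage of every Borel subset of $2^\omega$ that is not $\Sigma^0_{\beta+1}$. This proves (b). The case $\beta=1$ gives $\mathfrak d=2^{\aleph_0}=\kappa_1$. The same argument, applied to the last part of (L), gives $\operatorname{cov}(\mathcal M)\ge\mu$.

It remains to prove the second half of (c). Write $Z_{\alpha+1}=\bigcap_m\bigcup_jC_{m,j}$ with $C_{m,j}\in\Pi^0_\alpha$. Define $f:2^\omega\to2^{\omega\times\omega}$ by letting $f(x)(m,j)=1$ if and only if $x\in C_{m,j}$. This function is $\Sigma^0_{\alpha+1}$-measurable.

Suppose that $f{\restriction}A$ is $\Sigma^0_\alpha$-measurable. Choose $U_{m,j}\in\Sigma^0_\alpha$ with $U_{m,j}\cap A=C_{m,j}\cap A$. Then
$$\bigcap_m\bigcup_jU_{m,j}\ \cap\ \bigcap_{m,j}\bigl(C_{m,j}\cup(2^\omega\setminus U_{m,j})\bigr)$$
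is a $\Pi^0_{\alpha+1}$ subset of $Z_{\alpha+1}$ that contains $A\cap Z_{\alpha+1}$. So at least $\kappa_{\alpha+1}$ such sets $A$ are needed to cover $2^\omega$. ∎
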